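# A Short Proof of the Local Limit Theorem for Complex Valued Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract**

Coeuret's local limit theorem expands the convolution powers of a finitely supported complex sequence to any order, and bounds the remainder by the sharp power of $n$ times a generalized Gaussian. We show that these two factors need not be obtained together. Laplace's method on the real line gives the power of $n$ with no Gaussian. A maximum modulus bound on one path gives the Gaussian with no power of $n$. The theorem follows by taking the geometric mean of these two bounds for a longer expansion than the one required. The proof is self-contained and never estimates a remainder along a complex contour.

We write $\mathbb N=\{0,1,2,\dots\}$ and $\mathbb N^*=\mathbb N\setminus\{0\}$, and $\mathbb S^1$ is the unit circle. The letter $C$ stands for a positive constant which may change from line to line. It may depend on the sequence and on the order of the expansion, but never on the time $n$ or the position $j$.

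## 1 Introduction and main result

### 1.1 Context

The classical local limit theorem [Pet, Chapter VII] describes the convolution powers of a probability distribution on $\mathbb Z$ by a Gaussian profile, corrections in powers of $n^{-1/2}$, and an error which is uniform in space. The same question arises for signed or complex sequences when one iterates a finite difference scheme. Under Thomée's stability condition [Tho], the Gaussian is then replaced by finitely many travelling waves, each with its own speed and width.

The leading term was identified in [RS15], and generalized Gaussian upper bounds were proved in [DS, CF22]. Coeuret [Coe] obtained a common refinement: an expansion to any order whose remainder has both the sharp decay in time and generalized Gaussian decay in space. Coulombel and Faye [CF24] gave a much shorter Fourier proof under weaker assumptions, and their argument was extended to $\mathbb Z^d$ in [ARV].

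These proofs follow the remainder into the complex plane in order to capture its decay in time and in space at once. We show that this can be avoided. If a quantity is bounded both by $n^{-2N}$ and by a weight $W$, then it is bounded by $n^{-N}W^{1/2}$. The square root of a generalized Gaussian is again a generalized Gaussian. Halving the power of $n$ costs nothing either, because the expansion can be pushed as far as we like and the extra terms can be discarded afterwards.

### 1.2 Hypotheses

For a complex sequence $a=(a_l)_{l\in\mathbb Z}$, the associated operator, symbol and temporal Green's function are
$$
(\mathscr L_a u)_j:=\sum_{l\in\mathbb Z}a_lu_{j+l},\qquad F(\kappa):=\sum_{l\in\mathbb Z}a_l\kappa^l,\qquad \mathscr G^n_j:=(\mathscr L_a^n\delta)_j,
$$
where $\delta$ is the Dirac mass at $0$.

**Hypothesis 1.** *The support of $a$ is contained in $[-L,L]$ for some $L\in\mathbb N^*$.*

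**Hypothesis 2.** *There are distinct points $\kappa_1,\dots,\kappa_K\in\mathbb S^1$, $K\ge1$, such that $z_k:=F(\kappa_k)$ has modulus $1$, while $|F|<1$ on the rest of $\mathbb S^1$. For each $k$ there are $\alpha_k\in\mathbb R$, $\mu_k\in\mathbb N^*$ and $\beta_k\in\mathbb C$ with $\operatorname{Re}\beta_k>0$ such that, as $\xi\to0$,*
$$
F(\kappa_ke^{i\xi})=z_k\exp\left(-i\alpha_k\xi-\beta_k\xi^{2\mu_k}+O(|\xi|^{2\mu_k+1})\right).
$$

The main theorem of [Coe] assumes in addition that the drifts $\alpha_k$ are nonzero, and it restricts the coincidences between the $z_k$. As in [CF24], neither condition is needed here.

We abbreviate
$$
m_k:=2\mu_k,\qquad q_k:=\frac{2\mu_k}{2\mu_k-1},\qquad X_{n,j,k}:=\frac{n\alpha_k-j}{n^{1/m_k}}.
$$
The function $\xi\mapsto z_k^{-1}e^{i\alpha_k\xi}F(\kappa_ke^{i\xi})$ is entire and equals $1$ at the origin. By Hypothesis 2, its logarithm vanishes there to order $m_k$. Hence, near $0$,
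$$
F(\kappa_ke^{i\xi})=z_k\exp\left(-i\alpha_k\xi-\xi^{m_k}b_k(\xi)\right),\qquad b_k\text{ holomorphic},\quad b_k(0)=\beta_k. \tag{1}
$$

### 1.3 Main result and comparison to previous results

For an even integer $m\ge2$ and $\operatorname{Re}\beta>0$, the attractor is
$$
H_m^\beta(x):=\frac1{2\pi}\int_{\mathbb R}e^{ixu-\beta u^m}\,du,\qquad x\in\mathbb R.
$$
We define $\mathscr P^k_\sigma$ by the power series in $Z$
$$
\exp\Big((iY)^{m_k}\big(\beta_k-b_k(iYZ)\big)\Big)=\sum_{\sigma\ge1}\mathscr P^k_\sigma(Y)\,Z^{\sigma-1}. \tag{2}
$$
The exponent is a series in $Z$ with no constant term and with coefficients in $\mathbb C[Y]$, so each $\mathscr P^k_\sigma$ is a polynomial. The terms of the expansion are
$$
T^k_\sigma(n,j):=\frac{z_k^n\kappa_k^j}{n^{\sigma/m_k}}\left(\mathscr P^k_\sigma\Big(\frac d{dx}\Big)H^{\beta_k}_{m_k}\right)(X_{n,j,k}).
$$

**Theorem 1.** *Assume Hypotheses 1 and 2. There is $c>0$, depending only on $a$, with the following property. For all $s_1,\dots,s_K\in\mathbb N$ there is $C>0$ such that, for all $n\in\mathbb N^*$ and $j\in\mathbb Z$,*
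$$
\left|\mathscr G^n_j-\sum_{k=1}^K\sum_{\sigma=1}^{s_k}T^k_\sigma(n,j)\right|\le\sum_{k=1}^K\frac{C}{n^{(s_k+1)/m_k}}\exp\left(-c\,|X_{n,j,k}|^{q_k}\right). \tag{3}
$$

Since $\mathbb C[Y]\subset\mathbb C[X,Y]$, this contains Theorem 1 and Corollary 1 of [Coe]. The argument relates to earlier work as follows.

- The proof in [Coe] continues the resolvent of $\mathscr L_a$ through the spectrum, estimates eight error terms on contours depending on $(n,j)$, and re-expands the result to pass from $j/\alpha_k$ to $n$. None of these steps occurs here.

- The closest work, and the simplest previous proof we know, is [CF24]. The weaker hypotheses and the polynomials (2) are theirs, up to sign conventions. They prove a weighted bound on the Taylor remainder for complex arguments, using Faà di Bruno's formula [CF24, Lemma 3], and carry it along deformed contours. Here the remainder is estimated at real frequencies only. The contour for $\mathscr G^n_j$ is moved before anything is expanded, and we only take a maximum on it. As a by-product, $c$ does not depend on the order.

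- For $s_1=\dots=s_K=0$, estimate (3) is the Gaussian bound of [DS, CF22]. We do not use it. We only prove the cruder Lemma 4, which has no prefactor $n^{-1/m_k}$, and the interpolation restores the prefactor.

- The individual tools are known. Lemma 3 is the classical Edgeworth argument. Lemmas 1 and 2 are variants of [CF24, Lemma 2] and [Coe, Lemma 9]. Contour shifts give Gaussian bounds in [RS17], and the use of a separate shift at each $\kappa_k$ comes from [CF24]. Interpolating a uniform error with a Gaussian bound, at some loss in the rate, is a familiar device for heat kernels and random walks; see for instance [Ale]. Our contribution is to apply it to a longer expansion, so that nothing is lost and the theorem splits into two elementary estimates.

### 1.4 Plan of the paper

Section 2 proves Theorem 1. Section 3 contains two remarks on the argument, and Section 4 computes the first polynomials. The two auxiliary lemmas are proved in the Appendix (Section 5).

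## 2 Temporal Green's function

### 2.1 Preliminary lemmas

Let $f(\theta):=F(e^{i\theta})$, which is an entire function. Choose a compact interval $I$ of length $2\pi$ such that $\kappa_k=e^{i\theta_k}$ with $\theta_k$ in the interior of $I$ for every $k$. Since $\mathscr G^n_j$ is the coefficient of $\kappa^{-j}$ in $F(\kappa)^n$, we have
$$
\mathscr G^n_j=\frac1{2\pi}\int_If(\theta)^ne^{ij\theta}\,d\theta,\qquad\text{and}\qquad \mathscr G^n_j=0\ \text{ if }|j|>Ln. \tag{4}
$$

We fix $r>0$ so small that:

- the intervals $I_k:=[\theta_k-r,\theta_k+r]$ are pairwise disjoint and lie in the interior of $I$;
- each $b_k$ is holomorphic and has positive real part on a neighborhood of the disc $\{|\xi|\le2r\}$, and (1) holds there.

Let $J$ be the closure of $I\setminus\bigcup_kI_k$. By Hypothesis 2 and compactness, we can fix $\rho$ with
$$
\max_J|f|<\rho<1.
$$

In the next two lemmas, $m\ge2$ is an even integer and $q:=m/(m-1)$.

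**Lemma 1.** *Let $B$ be a compact subset of $\{\operatorname{Re}b>0\}$. There are $c_0,\lambda_0>0$ such that, for all $\lambda\in(0,\lambda_0]$, $b\in B$, $x\in\mathbb R$ and $u\in\mathbb C$,*
$$
\operatorname{Im}u=\lambda\operatorname{sgn}(x)|x|^{q-1}\quad\Longrightarrow\quad\left|e^{ixu-bu^m}\right|\le\exp\left(-c_0|u|^m-\tfrac\lambda2|x|^q\right).
$$

**Lemma 2.** *Let $\operatorname{Re}\beta>0$. There is $c>0$ such that, for every polynomial $P$, there is $C_P>0$ with*
$$
\forall x\in\mathbb R,\qquad\left|\Big(P\Big(\frac d{dx}\Big)H_m^\beta\Big)(x)\right|\le C_P\,e^{-c|x|^q}.
$$

### 2.2 Plan of the proof of Theorem 1

For $S\in\mathbb N^*$, we set
$$
R_S(n,j):=\mathscr G^n_j-\sum_{k=1}^K\sum_{\sigma=1}^ST^k_\sigma(n,j),\qquad M:=\max_km_k.
$$

- **Step 1** gives decay in time and ignores the position.

**Lemma 3.** *For each $S\in\mathbb N^*$ there is $C>0$ such that $|R_S(n,j)|\le Cn^{-(S+1)/M}$ on $\mathbb N^*\times\mathbb Z$.*

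- **Step 2** gives decay in space and involves no expansion.

**Lemma 4.** *There are $C,c>0$ such that $|\mathscr G^n_j|\le C\max_k\exp(-c|X_{n,j,k}|^{q_k})$ on $\mathbb N^*\times\mathbb Z$.*

- **Step 3** takes the geometric mean of these bounds for a large value of $S$.

### 2.3 Step 1: Uniform expansion and proof of Lemma 3

The set $J$ contributes at most $\rho^n$ to the integral (4). To treat $I_k$, we fix $k$, drop it from the notation, and write $\varepsilon:=n^{-1/m}$ and $X:=X_{n,j,k}$. By (1) and the change of variable $\theta=\theta_k-\varepsilon u$,
$$
\frac1{2\pi}\int_{I_k}f(\theta)^ne^{ij\theta}\,d\theta=\frac{z^n\kappa^j\varepsilon}{2\pi}\int_{|u|\le r/\varepsilon}e^{iXu}\,e^{-u^mb(-\varepsilon u)}\,du. \tag{5}
$$

Fix a real $u\neq0$, and let $c_1>0$ be the minimum of $\operatorname{Re}b$ on $\{|\xi|\le2r\}$. On the disc $|Z|\le2r/|u|$, the function $Z\mapsto e^{-u^mb(-Zu)}$ is holomorphic and bounded by $e^{-c_1u^m}$. By (2) with $Y=iu$, its Taylor series is $\sum_{\sigma\ge1}\mathscr P_\sigma(iu)e^{-\beta u^m}Z^{\sigma-1}$. With $t:=\varepsilon|u|/r$, Cauchy's inequalities give
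$$
\left|\varepsilon^{\sigma-1}\mathscr P_\sigma(iu)e^{-\beta u^m}\right|\le(t/2)^{\sigma-1}e^{-c_1u^m}.
$$
We sum these bounds over $\sigma>S$ if $t\le1$, and over $\sigma\le S$ if $t>1$. In both cases $t^{\sigma-1}\le t^S$ for every term of the sum. Therefore
$$
\left|\mathbf 1_{|u|\le r/\varepsilon}\,e^{-u^mb(-\varepsilon u)}-\sum_{\sigma=1}^S\varepsilon^{\sigma-1}\mathscr P_\sigma(iu)e^{-\beta u^m}\right|\le2\left(\frac{\varepsilon|u|}r\right)^Se^{-c_1u^m}.
$$

Multiply the difference on the left by $\frac{z^n\kappa^j\varepsilon}{2\pi}e^{iXu}$ and integrate over $\mathbb R$. Differentiation under the integral sign gives, for any polynomial $P$,
$$
\Big(P\Big(\frac d{dx}\Big)H_m^\beta\Big)(x)=\frac1{2\pi}\int_{\mathbb R}P(iu)\,e^{ixu-\beta u^m}\,du. \tag{6}
$$
Hence (5) differs from $\sum_{\sigma=1}^ST^k_\sigma(n,j)$ by at most $C\varepsilon^{S+1}\le Cn^{-(S+1)/M}$. Summing over $k$ and using $\rho^n\le Cn^{-(S+1)/M}$ proves the lemma. $\square$

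### 2.4 Step 2: Crude Gaussian bound and proof of Lemma 4

By (4), we may assume that $v:=j/n$ belongs to $[-L,L]$. Set $x_k:=v-\alpha_k$ and $g(\zeta):=f(\zeta)e^{iv\zeta}$. Then
$$
\mathscr G^n_j=\frac1{2\pi}\int_Ig(\zeta)^n\,d\zeta,\qquad|X_{n,j,k}|^{q_k}=n|x_k|^{q_k}.
$$
By compactness of $J\times[-L,L]$, there is $h\in(0,r]$, independent of $v$, such that $|g(\theta+iy)|\le\rho$ for $\theta\in J$ and $|y|\le h$.

The numbers $x_k$ are bounded uniformly in $(n,j)$. We can therefore fix $\lambda>0$, independent of $(n,j)$, so small that Lemma 1 applies for each exponent $m_k$ and set $b_k(\{|\xi|\le2r\})$, and that for every $k$
$$
\eta_k:=\lambda\operatorname{sgn}(x_k)|x_k|^{q_k-1}\in[-h,h],\qquad\rho\le\exp\left(-\tfrac\lambda2|x_k|^{q_k}\right).
$$

Let $\eta:I\to[-h,h]$ be the continuous function which equals $\eta_k$ on $I_k$, vanishes at both ends of $I$, and is affine on each component of $J$. Since $g$ is entire, we may replace $I$ by the path $\theta\mapsto\theta+i\eta(\theta)$. Its length is at most $2\pi+2Kr$.

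For $\theta\in J$, the corresponding point of the path satisfies $|g|\le\rho$. For $\theta\in I_k$, it has the form $\theta_k+\xi$ with $|\xi|\le2r$ and $\operatorname{Im}\xi=\eta_k$, so (1) and Lemma 1 give
$$
|g(\theta_k+\xi)|=\left|e^{ix_k\xi-b_k(\xi)\xi^{m_k}}\right|\le\exp\left(-\tfrac\lambda2|x_k|^{q_k}\right).
$$
Thus $|g|^n\le\max_k\exp(-\frac\lambda2|X_{n,j,k}|^{q_k})$ along the whole path, and the lemma follows. $\square$

### 2.5 Step 3: Interpolation and proof of Theorem 1

Let $c>0$ be such that Lemma 4, and Lemma 2 for each pair $(m_k,\beta_k)$, hold with the constant $2c$. This number depends only on $a$. Write
$$
w_k:=\exp\left(-c|X_{n,j,k}|^{q_k}\right)\le1.
$$
By Lemma 2, for each $k$ and $\sigma$,
$$
|T^k_\sigma(n,j)|\le Cn^{-\sigma/m_k}w_k^2. \tag{7}
$$

Given $s_1,\dots,s_K$, we choose $N:=1+\max_ks_k$ and $S:=2MN$. We have two bounds for $R_S$. The first is Lemma 3, and the second follows from Lemma 4 and (7):
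$$
|R_S(n,j)|\le Cn^{-2N},\qquad|R_S(n,j)|\le C\max_kw_k^2.
$$
Their geometric mean is
$$
|R_S(n,j)|\le Cn^{-N}\max_kw_k\le C\sum_{k=1}^Kn^{-(s_k+1)/m_k}w_k.
$$
Finally,
$$
\mathscr G^n_j-\sum_{k=1}^K\sum_{\sigma=1}^{s_k}T^k_\sigma(n,j)=R_S(n,j)+\sum_{k=1}^K\sum_{\sigma=s_k+1}^ST^k_\sigma(n,j).
$$
By (7), each term of the last sum is at most $Cn^{-(s_k+1)/m_k}w_k$ in modulus. This proves (3). $\square$

## 3 Closing remarks on Theorem 1

**Remark 1.** Suppose that $a$ is a probability distribution and $K=1$. Then Lemma 3 is the classical local limit theorem [Pet, Chapter VII, Theorem 13], and Lemma 4 follows from Hoeffding's inequality [Hoe]. Step 3 shows that the Gaussian bound on the remainder is a direct consequence of these two classical results.

**Remark 2.** Hypothesis 1 was used only to make $f$ holomorphic and to discard the region $|j|>Ln$. If $F$ is merely holomorphic on an annulus containing $\mathbb S^1$, choose $r$ so that $f$ is holomorphic on $\{|\operatorname{Im}\zeta|<3r\}$. For any fixed $L$, the same proof gives (3) for $|j|\le Ln$, with constants depending on $L$. This recovers the expansion in [CF24, Theorem 1].

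## 4 Computations of the polynomials $\mathscr P^k_\sigma$

We drop the index $k$ and write $b(\xi)=\beta+\beta'\xi+\beta''\xi^2+\cdots$. Then (2) gives
$$
\mathscr P_1=1,\qquad\mathscr P_2=-\beta'(iY)^{m+1},\qquad\mathscr P_3=-\beta''(iY)^{m+2}+\tfrac12(\beta')^2(iY)^{2m+2}.
$$
We check these formulas against the two examples of [Coe].

- If $(a_{-j})_j$ is a probability distribution with $K=1$ and third centered moment $\gamma$, then $m=2$ and $\beta'=-i\gamma/6$. Hence $\mathscr P_2=\gamma Y^3/6$, the usual Edgeworth correction.

- The O3 scheme with Courant number $1/2$ has $(a_{-2},a_{-1},a_0,a_1)=\frac1{16}(-1,9,9,-1)$, so
$$
F(e^{i\xi})=e^{-i\xi/2}\left(\tfrac98\cos\tfrac\xi2-\tfrac18\cos\tfrac{3\xi}2\right)=\exp\left(-\tfrac{i\xi}2-\tfrac3{128}\xi^4+\tfrac1{512}\xi^6+O(\xi^8)\right).
$$
Hence $\mathscr P_2=0$ and $\mathscr P_3=-Y^6/512$. This is the coefficient $-1.953125\cdot10^{-3}$ found numerically in [Coe].

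## 5 Appendix: Proof of auxiliary results

### 5.1 Proof of Lemma 1

Let $c_0:=\frac12\min_{b\in B}\operatorname{Re}b$. We claim that, for some $A>0$,
$$
\forall b\in B,\ \forall u\in\mathbb C,\qquad\operatorname{Re}(bu^m)\ge c_0|u|^m-A(\operatorname{Im}u)^m. \tag{8}
$$
By homogeneity we may take $|u|=1$. The pairs $(b,u)\in B\times\mathbb S^1$ with $\operatorname{Re}(bu^m)\le c_0$ form a compact set. Since $m$ is even, it contains no pair with $u=\pm1$, so $(\operatorname{Im}u)^m$ has a positive lower bound on it. Thus (8) holds on this set when $A$ is large, and it is obvious elsewhere.

If $\operatorname{Im}u=\lambda\operatorname{sgn}(x)|x|^{q-1}$, then $x\operatorname{Im}u=\lambda|x|^q$ and $(\operatorname{Im}u)^m=\lambda^m|x|^q$. Hence
$$
\operatorname{Re}(ixu-bu^m)\le-c_0|u|^m-(\lambda-A\lambda^m)|x|^q,
$$
and it suffices to choose $\lambda_0$ with $A\lambda_0^{m-1}\le\frac12$. $\square$

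### 5.2 Proof of Lemma 2

We apply Lemma 1 with $B=\{\beta\}$. The integrand in (6) is entire. By (8), it tends to zero as $|\operatorname{Re}u|\to\infty$, uniformly in every horizontal strip. We may thus integrate on the line $\operatorname{Im}u=\lambda_0\operatorname{sgn}(x)|x|^{q-1}$. On this line, Lemma 1 bounds the modulus of the integrand by
$$
|P(iu)|\,e^{-c_0|u|^m}e^{-\lambda_0|x|^q/2}\le\frac{C_P}{1+(\operatorname{Re}u)^2}\,e^{-\lambda_0|x|^q/2}.
$$
Integrating gives the result with $c=\lambda_0/2$. $\square$
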